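# CURRENT STATUS DATA WITH COMPETING RISKS: A SHORT PROOF OF THE LIMITING DISTRIBUTION OF THE MLE

Claude

*Autonomous unpublished manuscript*

We revisit the nonparametric maximum likelihood estimator (MLE) for current status data with competing risks. Its local limiting distribution was found by Groeneboom, Maathuis and Wellner [*Ann. Statist.* (2008) **36** 1064–1089]. We give a short proof of their theorem, including existence and uniqueness of the self-induced limiting process, that needs no prior result on consistency or rates. It rests on two observations. The interaction between the components of the MLE is bounded, for every sample, by maxima of one-dimensional random walks. The squared distance between two candidates for the limiting process is a convex function of time. The convergence holds in Skorohod's $M_1$ topology, and an example shows that it can fail in $J_1$.

## 1. Introduction

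A system fails at time $X\in\mathbb R$ from a cause $Y\in\{1,\dots,K\}$. It is inspected once, at a random time $T$. The inspection reveals whether $X\le T$ and, if so, the value of $Y$. The aim is to estimate the sub-distribution functions $F_{0k}(t)=P(X\le t,Y=k)$.

The MLE for this problem goes back to [6, 7]. Its asymptotic theory was developed by Groeneboom, Maathuis and Wellner in two papers. In [3] they prove consistency, a global rate, a uniform local rate for the sum of the components, and then the local rate $n^{1/3}$ for each component. In [4] they carry out a parallel analysis of the limiting process, prove that it is unique, and deduce the limiting distribution. Malov [9] adapted the method of [3] to obtain uniform rates. We know of no other route to the limit theorem.

Here we replace both rate analyses by one deterministic inequality, and we prove uniqueness by a convexity argument. No result of [3] or [4] is assumed.

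### 1.1. Notation

We observe $n$ independent copies $(T_i,\Delta^i)$ of $(T,\Delta)$, where $\Delta_k=1\{X\le T,Y=k\}$ for $k\le K$ and $\Delta_{K+1}=1\{X>T\}$. Their empirical measure is $\mathbb P_n$. The distribution function of $T$ is $G$, and its empirical version is $G_n$. We put
$$V_{nk}(t)=\frac1n\sum_{i=1}^n\Delta^i_k1\{T_i\le t\},\qquad k=1,\dots,K+1.$$
A subscript $+$ denotes summation over $k=1,\dots,K$, so that $V_{n+}+V_{n,K+1}=G_n$. For $t<s$ we set $1_{(s,t]}=-1_{(t,s]}$, and likewise for integrals.

Let $\mathcal M\subset D(\mathbb R)$ be the set of nondecreasing right-continuous real functions. On $\mathcal M$, convergence in Skorohod's $M_1$ topology is pointwise convergence at the continuity points of the limit ([12], Corollary 12.5.1 and Section 12.9). This makes $\mathcal M$ a Polish space. By Helly's theorem, a sequence of random elements of $\mathcal M$ is tight if its values at each fixed point are tight.

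### 1.2. Assumptions

Fix $t_0\in\mathbb R$. We assume:

(a) $T$ is independent of $(X,Y)$.

(b) $F_{01},\dots,F_{0K}$ and $G$ are differentiable at $t_0$, with positive derivatives $f_1,\dots,f_K$ and $g$.

These conditions are slightly weaker than those of [4], where the derivatives are also continuous at $t_0$. We write $p_k=F_{0k}(t_0)$ and $p_{K+1}=1-p_+$. By (b), all of these numbers are positive, and we put $a_k=1/p_k$.

### 1.3. The estimator

For a $K$-tuple $F$ of sub-distribution functions with $F_+\le1$, let $F_{K+1}=1-F_+$. The MLE $\widehat F_n$ maximizes
$$l_n(F)=\sum_{k=1}^{K+1}\int\log F_k\,dV_{nk}$$
over all such $F$. As in [4], we take a version whose components are right-continuous step functions, with jumps only at observation times. Any measurable choice of this kind will do.

### 1.4. Main results

Let $W=(W_1,\dots,W_K)$ be a centered two-sided Brownian motion with $W(0)=0$ and
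$$E\,W_j(s)W_k(t)=(|s|\wedge|t|)\,1\{st>0\}\,g^{-1}\big(p_k1\{j=k\}-p_jp_k\big).$$
Put $V_k(t)=W_k(t)+\frac12f_kt^2$. The following are Theorems 1.7 and 1.8 of [4].

**Theorem 1.1.** *Almost surely, there is exactly one $K$-tuple $\widehat H$ of convex functions on $\mathbb R$, with right derivatives $\widehat F$, such that for $k=1,\dots,K$:*

(i) $a_k\widehat H_k+a_{K+1}\widehat H_+\le a_kV_k+a_{K+1}V_+$ *on* $\mathbb R$;

(ii) $\int\{a_k\widehat H_k+a_{K+1}\widehat H_+-a_kV_k-a_{K+1}V_+\}\,d\widehat F_k=0$;

(iii) *the set where equality holds in* (i) *is unbounded above and below.*

*Moreover, $\widehat H$ is a measurable function of $V$.*

**Theorem 1.2.** *Under the assumptions of Section 1.2,*
$$n^{1/3}\{\widehat F_n(t_0+n^{-1/3}t)-F_0(t_0)\}\to_d\widehat F(t)$$
*in $(D(\mathbb R))^K$, where each factor carries the Skorohod $M_1$ topology. The finite-dimensional distributions converge as well.*

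**Remark 1.3.** The statement in [4] does not say which Skorohod topology is meant. The proof there uses compactness of bounded families of monotone functions, which is a property of $M_1$ and not of $J_1$. In fact the statement is false for $J_1$ (Proposition 4.1), so $M_1$ is the appropriate reading.

### 1.5. Outline

Section 2 treats the limiting process and proves uniqueness. Section 3 proves convergence, and with it existence. Section 4 gives the example for $J_1$, which is not needed for the two theorems. Two routine lemmas are proved in Section 5.

Several ingredients come from earlier work. The scheme of tightness, identification of subsequential limits and uniqueness is that of [2, 4], and obtaining existence from it is an idea of [4]. The optimality conditions for the MLE are those of [3], Proposition 2.6; the form obtained on multiplying them by $\widehat F_{nk}$ appears in [9]. Our Proposition 2.2 also follows from Proposition 2.5 and Corollary 2.6 of [4], which are not used for tightness there, and it is in the spirit of Marshall's lemma [10]. The computation in Section 2.3 is a differential form of Lemma 2.17 of [4]. The main new step is Proposition 3.2, an exact finite-sample version of Proposition 2.2.

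## 2. Limiting processes

### 2.1. Interpretation of the conditions

For a $K$-tuple $H$ of convex functions with right derivatives $F$, define
$$Z_k=V_k-H_k+\frac{p_k}{p_{K+1}}(V_+-H_+).\tag{1}$$
Summing over $k$ shows that (1) is equivalent to
$$Z_k-p_kZ_+=V_k-H_k,\qquad k=1,\dots,K.\tag{2}$$
Since $a_kZ_k$ is the difference between the two sides of (i), conditions (i)–(iii) say that:

- $Z_k\ge0$;
- $H_k$ is affine on every interval on which $Z_k>0$;
- $Z_k$ has zeros on every half-line.

We call such an $H$ a *solution*.

The next lemma is applied both to solutions and to the MLE. Its point is that the unknown slope $c$ can be replaced by any slope $b$ of our choice.

**Lemma 2.1.** *Let $v,\gamma,y$ be real functions on $\mathbb R$ with $\gamma$ nondecreasing, and let $\sigma\le t\le\tau$. Suppose that $y(\sigma)\le0$, that $y(\tau)\le0$, and that $y-v+c\gamma$ is constant on $[\sigma,\tau]$ for some $c\in\mathbb R$. Then, for every $b\in\mathbb R$,*
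$$y(t)\le\sup_{s\in\mathbb R}\big[v(t)-v(s)-b\{\gamma(t)-\gamma(s)\}\big].$$

*Proof.* Take $s=\sigma$ if $c\ge b$, and $s=\tau$ otherwise. Then $(c-b)\{\gamma(t)-\gamma(s)\}\ge0$, and
$$y(t)\le y(t)-y(s)=v(t)-v(s)-c\{\gamma(t)-\gamma(s)\}\le v(t)-v(s)-b\{\gamma(t)-\gamma(s)\}.\qquad\square$$

### 2.2. Tightness

Define
$$\Gamma_k(t)=\sup_s\{V_k(t)-V_k(s)-f_kt(t-s)\}=\sup_s\{W_k(t)-W_k(s)-\tfrac12f_k(t-s)^2\}.$$
The second expression shows that $\Gamma_+(t)$ is almost surely finite, with a distribution that does not depend on $t$.

**Proposition 2.2.** *Every solution satisfies $|V_k-H_k|\le Z_+\le\Gamma_+/p_{K+1}$.*

*Proof.* The first inequality follows from (2) and $0\le Z_k\le Z_+$. For the second, fix $k$ and $t$, and let $\sigma\le t\le\tau$ be the zeros of $Z_k$ nearest to $t$. By (2), $y=V_k-H_k$ is nonpositive at $\sigma$ and $\tau$. Also, $H_k$ is affine on $[\sigma,\tau]$. Lemma 2.1 with $v=V_k$, $\gamma(s)=s$ and $b=f_kt$ gives
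$$Z_k(t)-p_kZ_+(t)\le\Gamma_k(t).$$
Now sum over $k$. $\square$

We will twice use the following fact:
$$\text{if }(\xi_j)\text{ is a tight sequence of random variables, then }P(\xi_j\to\infty)=0.\tag{3}$$
Indeed, by Fatou's lemma this probability is at most $\liminf_jP(\xi_j>x)$ for every $x$.

### 2.3. Uniqueness

**Proposition 2.3.** *For almost every path of $V$ there is at most one solution.*

*Proof.* By (3), almost surely neither $\Gamma_+(j)$ nor $\Gamma_+(-j)$ tends to infinity as $j\to\infty$ through the integers. Fix such a path. Let $H$ and $H^*$ be solutions, with associated functions $F,Z$ and $F^*,Z^*$. Equip $\mathbb R^K$ with the inner product
$$\langle x,y\rangle=\sum_{k=1}^Ka_kx_ky_k+a_{K+1}x_+y_+,$$
and put $Q=\frac12\|H-H^*\|^2$. This function is locally Lipschitz. By (1), its right derivative is
$$Q'=\langle F-F^*,H-H^*\rangle=\sum_ka_k(F_k-F_k^*)(Z_k^*-Z_k).$$
Since $Z_k\,dF_k=Z_k^*\,dF_k^*=0$, the product rule gives
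$$dQ'=\|F-F^*\|^2\,dt+\sum_ka_k\,(Z_k^*\,dF_k+Z_k\,dF_k^*)\ \ge\ 0.\tag{4}$$
Thus $Q$ is convex. A nonconstant convex function tends to infinity in at least one direction. This is impossible here, because $Q$ is at most a constant multiple of $\Gamma_+^2$ by Proposition 2.2.

So $Q$ is constant, and (4) shows that $F=F^*$ almost everywhere. Hence $H-H^*$ is constant, and so is each $Z_k-Z_k^*$. As $Z_k$ and $Z_k^*$ are nonnegative and both have zeros, $Z_k=Z_k^*$. By (2), $H=H^*$. $\square$

## 3. Proof of the limiting distribution of the MLE

We first show that the MLE has the same structure as a solution, provided that time is measured by a suitable random clock. Define
$$\Lambda_n(t)=\int_{(-\infty,t]}\frac{dV_{n,K+1}}{\widehat F_{n,K+1}},\qquad Z_{nk}(t)=V_{nk}(t)-\int_{(-\infty,t]}\widehat F_{nk}\,d\Lambda_n,\quad k\le K.$$
Since $l_n(\widehat F_n)>-\infty$, each $\widehat F_{nk}$, $k\le K+1$, is positive at the atoms of $dV_{nk}$. So there is no division by zero, here or below.

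**Proposition 3.1.** *For $k=1,\dots,K$:*

(a) $Z_{n+}=G_n-\Lambda_n$;

(b) $Z_{nk}\ge0$, *and* $Z_{nk}(\tau-)=0$ *at every jump point* $\tau$ *of* $\widehat F_{nk}$;

(c) $Z_{nk}(\infty)=\widehat F_{nk}(\infty)Z_{n+}(\infty)$.

*Proof.* For (a), note that
$$dZ_{n+}=dV_{n+}-(1-\widehat F_{n,K+1})\,d\Lambda_n=dG_n-d\Lambda_n.$$

Next, let $e_k$ be the $k$th unit vector, and consider $(1-\varepsilon)\widehat F_n+\varepsilon e_k1_{[x,\infty)}$. This is an admissible $K$-tuple for small $\varepsilon>0$. If $\widehat F_{nk}$ jumps at $x$, it is also admissible for small $\varepsilon<0$. The derivative of its log likelihood at $\varepsilon=0$ is $-D_k(x-)$, where
$$D_k(x)=1-\int_{(x,\infty)}\frac{dV_{nk}}{\widehat F_{nk}}-\Lambda_n(x).$$
Hence $D_k\ge0$, and $D_k(x-)=0$ at the jump points of $\widehat F_{nk}$. By the product rule,
$$d(\widehat F_{nk}D_k)=\widehat F_{nk}\,dD_k+D_k(\cdot-)\,d\widehat F_{nk}=dV_{nk}-\widehat F_{nk}\,d\Lambda_n.$$
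Therefore $Z_{nk}=\widehat F_{nk}D_k$, as both sides vanish near $-\infty$. This gives (b). It also gives (c), because $D_k(\infty)=1-\Lambda_n(\infty)=Z_{n+}(\infty)$. $\square$

Thus the components interact only through the lag $Z_{n+}$ between the clocks $G_n$ and $\Lambda_n$. We bound this lag in terms of
$$\Gamma_{nk}(t)=\sup_s\big[V_{nk}(t)-V_{nk}(s)-F_{0k}(t)\{G_n(t)-G_n(s)\}\big],$$
a quantity that does not involve the MLE.

**Proposition 3.2.** *For every sample and every $t\in\mathbb R$,*
$$\{V_{n,K+1}(\infty)-V_{n,K+1}(t)\}\,Z_{n+}(t)\ \le\ \widehat F_{n,K+1}(t)\,Z_{n+}(t)\ \le\ \Gamma_{n+}(t).$$

*Proof.* By Proposition 3.1(a) and (b), $\Lambda_n\le G_n\le1$. Since $\widehat F_{n,K+1}$ is nonincreasing,
$$V_{n,K+1}(\infty)-V_{n,K+1}(t)=\int_{(t,\infty)}\widehat F_{n,K+1}\,d\Lambda_n\le\widehat F_{n,K+1}(t).$$
This proves the first inequality.

For the second, fix $k$ and $t$, and put $c=\widehat F_{nk}(t)$ and $y=Z_{nk}-cZ_{n+}$. Let $\sigma\le t<\tau$ be the jump points of $\widehat F_{nk}$ nearest to $t$, with $\sigma=-\infty$ or $\tau=\infty$ if there is none on that side. On $[\sigma,\tau)$, Proposition 3.1(a) gives
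$$dy=dV_{nk}-c\,d\Lambda_n-c\,dZ_{n+}=dV_{nk}-c\,dG_n.$$
At a finite endpoint, the left limit of $y$ is nonpositive by Proposition 3.1(b). At an infinite endpoint, the limit of $y$ is zero: trivially at $-\infty$, and by Proposition 3.1(c) at $+\infty$.

All these functions are step functions with finitely many jumps. So the two limits are values of $y$ at real points $\sigma'\le t\le\tau'$, chosen such that $y-V_{nk}+cG_n$ is constant on $[\sigma',\tau']$. Lemma 2.1 with $v=V_{nk}$, $\gamma=G_n$ and $b=F_{0k}(t)$ now yields
$$Z_{nk}(t)-\widehat F_{nk}(t)Z_{n+}(t)\le\Gamma_{nk}(t).$$
Summing over $k$ completes the proof. $\square$

From now on $h=n^{-1/3}$.

**Definition 3.3.** For $k=1,\dots,K$, the localized processes are
$$\begin{aligned}
F^{\rm loc}_{nk}(t)&=\frac{\widehat F_{nk}(t_0+ht)-p_k}{h},&
V^{\rm loc}_{nk}(t)&=\frac1{gh^2}\int_{(t_0,t_0+ht]}(dV_{nk}-p_k\,dG_n),\\
\Lambda^{\rm loc}_n(t)&=\frac{\Lambda_n(t_0+ht)-\Lambda_n(t_0)}{gh},&
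Z^{\rm loc}_{nk}(t)&=\frac{Z_{nk}(t_0+ht)}{gh^2},
\end{aligned}$$
and
$$H^{\rm loc}_{nk}=V^{\rm loc}_{nk}-Z^{\rm loc}_{nk}+p_kZ^{\rm loc}_{n+}.$$

By construction, $(V_n^{\rm loc},H_n^{\rm loc},Z_n^{\rm loc})$ satisfies (2), and hence (1). Proposition 3.1(a) gives
$$dV_{nk}-p_k\,dG_n-dZ_{nk}+p_k\,dZ_{n+}=(\widehat F_{nk}-p_k)\,d\Lambda_n.$$
Therefore, with no remainder term,
$$H^{\rm loc}_{nk}(t)=H^{\rm loc}_{nk}(0)+\int_{(0,t]}F^{\rm loc}_{nk}\,d\Lambda_n^{\rm loc}.\tag{5}$$

We need two facts about the data. Both are proved in Section 5.

**Lemma 3.4.** *For all $t\in\mathbb R$, $x>0$ and $k\le K$,*
$$\limsup_nP\{\Gamma_{nk}(t_0+ht)>xh^2\}\le\frac{4+8g/f_k}{x}.$$

**Lemma 3.5.** *$V_n^{\rm loc}\to_dV$ in the topology of uniform convergence on compact sets.*

*Proof of Theorems 1.1 and 1.2.*

*Step 1: Tightness.* For fixed $t$, we have
$$V_{n,K+1}(\infty)-V_{n,K+1}(t_0+ht)\to_p\int_{(t_0,\infty)}(1-F_{0+})\,dG>0.$$
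So Proposition 3.2 and Lemma 3.4 give a constant $C$ such that
$$\limsup_nP\{Z^{\rm loc}_{n+}(t)>x\}\le C/x\qquad\text{for all }t\in\mathbb R,\ x>0.\tag{6}$$
Together with Lemma 3.5, this shows that $Z_n^{\rm loc}(t)$ and $H_n^{\rm loc}(t)$ are tight for each $t$. Moreover, by Proposition 3.1(a),
$$\Lambda_n^{\rm loc}(t)=\frac{G_n(t_0+ht)-G_n(t_0)}{gh}-h\{Z^{\rm loc}_{n+}(t)-Z^{\rm loc}_{n+}(0)\}\to_pt,$$
since the first term has mean $t+o(1)$ and variance $O(1/(nh))$. By (5) and monotonicity, with probability tending to one,
$$\frac{H^{\rm loc}_{nk}(t)-H^{\rm loc}_{nk}(t-1)}{\Lambda^{\rm loc}_n(t)-\Lambda^{\rm loc}_n(t-1)}\le F^{\rm loc}_{nk}(t)\le\frac{H^{\rm loc}_{nk}(t+1)-H^{\rm loc}_{nk}(t)}{\Lambda^{\rm loc}_n(t+1)-\Lambda^{\rm loc}_n(t)}.$$
Thus $F_n^{\rm loc}(t)$ is tight for each $t$. It follows that
$$U_n=(V_n^{\rm loc},\Lambda_n^{\rm loc},F_n^{\rm loc},H_n^{\rm loc}(0))$$
is tight in $(D(\mathbb R))^K\times\mathcal M\times\mathcal M^K\times\mathbb R^K$. On the first factor we use the $J_1$ topology, in which convergence to a continuous limit is locally uniform.

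*Step 2: Subsequential limits are solutions.* Take a subsequence along which $U_n$ converges in distribution, say to $(V,\mathrm{id},F,H(0))$. By Skorohod's representation theorem, we may assume that the convergence is almost sure. The processes $H_n^{\rm loc}$ and $Z_n^{\rm loc}$ are recovered from $U_n$ through (5) and (1).

The convergence $\Lambda_n^{\rm loc}\to\mathrm{id}$ is locally uniform, by monotonicity. The functions $F^{\rm loc}_{nk}$ are monotone and uniformly bounded on compact sets. Integration by parts therefore allows us to replace $d\Lambda_n^{\rm loc}$ by Lebesgue measure in (5), with a locally uniform error $o(1)$. By bounded convergence,
$$H_n^{\rm loc}(t)\to H(t):=H(0)+\int_0^tF(u)\,du$$
locally uniformly. The components of $H$ are convex, with right derivatives $F$. Also $Z_n^{\rm loc}\to Z$ locally uniformly, where $Z$ is given by (1). We check the three conditions.

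(i) $Z_k\ge0$, because $Z_{nk}^{\rm loc}\ge0$.

(ii) Suppose that $Z_k>0$ on $[s,t]$. For large $n$, $Z_{nk}^{\rm loc}$ is then bounded away from zero on $[s,t]$. By Proposition 3.1(b), $F_{nk}^{\rm loc}$ is constant there. Hence $H_k$ is affine on $[s,t]$.

(iii) Suppose that $Z_k$ has no zero on some half-line. By (ii), $H_k$ is affine there. Since $V_k$ grows quadratically, $Z_+\ge V_k-H_k\to\infty$ along that half-line. But (6) gives $P\{Z_+(t)>x\}\le C/x$ for all $t$, so this event has probability zero by (3).

Thus $H$ is almost surely a solution.

*Step 3: Conclusion.* The pairs (path, solution) form a Borel subset of $(C(\mathbb R))^K\times(C(\mathbb R))^K$. By Step 2 and Proposition 2.3, the conditional distribution of $H$ given $V$ is almost surely a point mass at the only solution. This proves Theorem 1.1.

It follows that every subsequential limit of $(V_n^{\rm loc},F_n^{\rm loc})$ has the distribution of $(V,\widehat F)$. By tightness, the whole sequence converges to this limit.

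It remains to treat the finite-dimensional distributions. Write $f=(f_1,\dots,f_K)$ and fix $s$. The process $t\mapsto V(s+t)-V(s)-fst$ is distributed as $V$, and its solution is $t\mapsto\widehat H(s+t)-V(s)-fst$. So the probability that $\widehat F$ jumps at $s$ does not depend on $s$. Each path has countably many jumps, so this probability is zero by Fubini's theorem. Evaluation at finitely many fixed points is therefore almost surely continuous at $\widehat F$, and the continuous mapping theorem applies. $\square$

**Remark 3.6.** For $K=1$, the solution is the greatest convex minorant of $V$. The proof never uses $F_{0+}(\infty)=1$, so this case applies to the reduced data $(T,\Delta_k)$, whose MLE is the "naive estimator" of [7]. Each limit is a function of $V$, and each convergence holds jointly with that of $V_n^{\rm loc}$. Hence we also obtain the limit of the naive estimator ([4], Theorem 1.6) in the $M_1$ topology, jointly with that of the MLE.

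## 4. The choice of topology

The obstruction to $J_1$ convergence is that a single jump of $\widehat F$ can be the limit of two nearby jumps of the MLE.

**Proposition 4.1.** *Let $K=1$ and $t_0=1/2$. Let $X$ and $T$ be independent and uniform on $(0,1)$ and $(1/4,3/4)$, respectively. Then $F_n^{\rm loc}$ does not converge in distribution to $\widehat F$ in the $J_1$ topology.*

*Proof.* Put $\rho(x)=\inf_t|x(t)|$. Here $\widehat F$ is the slope of the convex minorant of a Brownian motion with parabolic drift. Almost surely, it tends to $\pm\infty$ at $\pm\infty$ and has finitely many jumps in each bounded interval [1]. It is never zero, because $V$ has a unique minimizer ([8], Lemma 2.6). Hence $\rho(\widehat F)>0$ almost surely.

Time changes preserve the range of a function, so $\rho$ is $J_1$-continuous on $\mathcal M$ at such paths. Convergence in $J_1$ would therefore imply
$$P(\widehat F_n\text{ takes the value }1/2)\to0.\tag{7}$$

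We show that (7) fails. Condition on the observation times. The indicators $\Delta_{(i)}$ of failure at the ordered times $T_{(i)}$ are then independent Bernoulli variables, with increasing means $\pi_i=T_{(i)}\in(1/4,3/4)$. Let
$$S_j=\sum_{i\le j}(\Delta_{(i)}-\tfrac12),\qquad 0\le j\le n.$$
Then $\widehat F_n(T_{(i)})-\frac12$ is the left slope at $i$ of the convex minorant of $S$ ([5], Proposition 1.2). So $\widehat F_n$ takes the value $1/2$ whenever $S$ has two minimizers.

Let $J$ be the first minimizer. Then $\{J=j\}=L_j\cap R_j$, for the independent events
$$L_j=\{S_i>S_j\text{ for all }i<j\},\qquad R_j=\{S_i\ge S_j\text{ for all }i\ge j\}.$$
For $j\le n-2$ we have $P(R_{j+2})\ge P(R_j)$, because the walk started at $j+2$ has stochastically larger steps and fewer constraints. Consequently,
$$P(J=j,\ \Delta_{(j+1)}=1,\ \Delta_{(j+2)}=0)=P(L_j)\,\pi_{j+1}(1-\pi_{j+2})\,P(R_{j+2})\ge\tfrac1{16}P(J=j).$$
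On this event, $j+2$ is a second minimizer. Sum over $j$ and remove the conditioning. Since $n^{-1}(S_n-S_{\lfloor n/2\rfloor})\to_p1/16>0$, we have $P(J\le n-2)\to1$. The probability in (7) thus has lower limit at least $1/16$. $\square$

## 5. Technical proofs

*Proof of Lemma 3.4.* Write $t_n=t_0+ht$ and condition on $T_1,\dots,T_n$. Put
$$\xi_i=\begin{cases}\Delta_k^i-F_{0k}(t_n),&T_i\le t_n,\\ F_{0k}(t_n)-\Delta_k^i,&T_i>t_n.\end{cases}$$
These variables are independent, with $|\xi_i|\le1$ and means $-\mu_i$, where $\mu_i=|F_{0k}(T_i)-F_{0k}(t_n)|$. Since $e^y\le1+y+y^2$ for $|y|\le1$,
$$Ee^{h\xi_i}\le1-h\mu_i+h^2\le\exp(h^21\{\mu_i<h\}).$$
On each side of $t_n$, order the observations by increasing distance from $t_n$, breaking ties by index. As $nh^3=1$, the variable $h^{-2}\Gamma_{nk}(t_n)$ is at most the largest partial sum of the $h\xi_i$ in these two sequences, the empty sum included.

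In each sequence, the partial products of $\exp(h\xi_i-h^21\{\mu_i<h\})$ form a nonnegative supermartingale starting at $1$. With $N=\#\{i:\mu_i<h\}$, the maximal inequality gives
$$P\{\Gamma_{nk}(t_n)>xh^2\mid T_1,\dots,T_n\}\le2\exp(h^2N-x).$$
By assumption (b) and monotonicity of $F_{0k}$, for large $n$ the inequality $\mu_i<h$ implies $|T_i-t_n|\le2h/f_k$. Hence $\limsup_nh^2EN\le4g/f_k$. The lemma now follows from
$$P\{\Gamma_{nk}(t_n)>xh^2\}\le2e^{-x/2}+P(h^2N>x/2)\le\frac{4+2h^2EN}{x}.\qquad\square$$

*Proof of Lemma 3.5.* We use the central limit theorem for classes changing with $n$ ([11], Theorem 19.28), in the following form. Let $\{\phi_{n,\theta}\}$ be suitably measurable VC classes of bounded index, with $\theta$ in a totally bounded metric space. Suppose that their envelopes have bounded second moments and are uniformly $o(\sqrt n)$. Suppose also that $P(\phi_{n,\theta}-\phi_{n,\theta'})^2\to0$ uniformly as $n\to\infty$ and $d(\theta,\theta')\to0$, and that the covariances converge. Then $\sqrt n(\mathbb P_n-P)\phi_{n,\theta}$ converges in distribution, in the uniform norm, to the centered Gaussian process with the limiting covariance.

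Fix $m>0$. For $k\le K$ and $|t|\le m$, take
$$\phi_{n,k,t}(u,\delta)=g^{-1}h^{-1/2}(\delta_k-p_k)1_{(t_0,t_0+ht]}(u),$$
so that $V_{nk}^{\rm loc}(t)=\sqrt n\,\mathbb P_n\phi_{n,k,t}$. These are VC classes of bounded index. The envelope $g^{-1}h^{-1/2}1\{|u-t_0|\le mh\}$ has bounded second moment and is $O(n^{1/6})$. By assumption (b), uniformly in $|s|,|t|\le m$,
$$P(\phi_{n,k,s}-\phi_{n,k,t})^2\le g^{-1}|s-t|+o(1),\qquad \sqrt n\,P\phi_{n,k,t}\to\tfrac12f_kt^2.$$
Finally, $E\{(\Delta_j-p_j)(\Delta_k-p_k)\mid T=u\}\to p_k1\{j=k\}-p_jp_k$ as $u\to t_0$. So the covariances converge to those of $W$, and the lemma follows. $\square$
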